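\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfX}{\mathsf{X}}
\newcommand{\sfZ}{\mathsf{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Poles of zeta integrals and extension of distributions]
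{A sharp bound for the poles of Igusa zeta integrals and the extension of semi-invariant distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a semi-invariant function for an algebraic group over a non-archimedean local field, and let $\mu$ be any semi-invariant distribution on the set $f\neq0$. Under one condition on stabilizers, we prove that the Igusa zeta integral of $\mu$ is rational and that the order of its pole is at most the \emph{depth} of the set $f=0$. If there are finitely many admissible orbits, the depth is the length of the longest chain of such orbits. A pole of maximal order prevents $\mu$ from having a semi-invariant extension. This strengthens a theorem of Hong, and both the bound and the criterion are sharp. We also show that a pole alone does not prevent extension, even for a prehomogeneous vector space with finitely many orbits.
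\end{abstract}

\maketitle

\section{Introduction}

We use the language of $\ell$-spaces and $\ell$-groups of Bernstein and Zelevinsky \cite{BZ}; all of them are assumed to be second countable. Suppose that an $\ell$-group $G$ acts on an $\ell$-space $X$. It then acts on the space $\CS(X)$ of locally constant, compactly supported functions by $(g\phi)(x)=\phi(g^{-1}x)$. For a locally constant character $\chi$ of $G$, we write
\[
D(X)^\chi=\{\mu\in \CS(X)^*\mid \mu(g\phi)=\chi(g)\mu(\phi)\text{ for all } g\in G,\ \phi\in\CS(X)\}
\]
for the space of $\chi$-invariant distributions. An orbit $O$ is called \textbf{$\chi$-admissible} if $D(O)^\chi\neq0$. To pass from the admissible orbits to $D(X)^\chi$, one has to decide which $\chi$-invariant distributions on a $G$-stable open subset are restrictions of $\chi$-invariant distributions on $X$. We call these \textbf{extendable}.

The model case is the action of $\F^\times$ on a non-archimedean local field $\F$, which goes back to Tate's thesis. The measure $\chi(x)d^\times x$ is extendable precisely when the family $\abs{x}^s\chi(x)d^\times x$ is regular at $s=0$, that is, when $\chi\ne1$. In general, let $f$ be a semi-invariant function on $X$ with zero set $V$, and let $\mu$ be a $\chi$-invariant measure on $U=X\setminus V$. One would like to read off the extendability of $\mu$ from the Igusa zeta integral
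\[
Z_{f,\mu}(\phi)=\int_U\phi(x)\abs{f(x)}^s\,d\mu .
\]

One direction is a standard tool. If $Z_{f,\mu}$ is regular at $s=0$, its value there extends $\mu$; see for instance the work of Sakellaridis on spherical varieties \cite{Sa}. At a pole one still obtains a generalized semi-invariant extension, as in the papers of Hong--Sun \cite{HS} and Gourevitch--Sahi--Sayag \cite{GSS}. The other direction is the subject of Hong's paper \cite{Ho}, which is the closest earlier work. (Non-extension results of a similar kind for real conformal groups appear in \cite{Cl}.) Hong assumes that $Z_{f,\mu}$ converges and continues meromorphically with poles of bounded order at $s=0$. He also assumes that $V$ has a filtration whose layers satisfy a fibration condition and a condition on lattices of characters. He proves that the order of the pole is at most the number $\ell_\chi$ of layers containing an admissible orbit, and that a pole of order $\ell_\chi$ makes $\mu$ unextendable.

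In this paper we keep only one consequence of these assumptions: the stabilizers of the admissible orbits in $V$ do not preserve $\abs f$. No filtration is assumed, the group may be disconnected, $\F$ may have any characteristic, and $\mu$ may be any $\chi$-invariant distribution. The rationality of $Z_{f,\mu}$ becomes part of the conclusion. The number $\ell_\chi$ is replaced by a canonical invariant $d\le \ell_\chi$, the depth of $V$. We prove that the order $k$ of the pole satisfies $k\le d$, and that $\mu$ is unextendable if $k=d\geq1$ (Theorem \ref{main}). In characteristic zero, $d$ is at most the number of different dimensions of admissible orbits in $V$. If there are finitely many admissible orbits, $d$ is the length of their longest chain.

The statement one would most like to have is that, as in Tate's case, every pole makes $\mu$ unextendable. We show that this is false. Our counterexample is an $8$-dimensional prehomogeneous vector space with finitely many orbits, and $\mu$ is the Haar measure times a power of the absolute value of a relative invariant. We also determine exactly what the pair $(k,d)$ says about extendability: every pair with $0\le k\le d$ occurs, and whenever $0<k<d$ both answers occur (Theorem \ref{sharp}).

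Our method is to take coinvariants with coefficients in a ring of rational functions of $q^{-s}$, in place of the generalized invariant distributions of \cite{HS,Ho}. Proving rationality by annihilating the contribution of the boundary is a known idea, in the spirit of Bernstein's continuation principle. It was used for intertwining periods by Blanc--Delorme \cite{BD} and Chen--Matringe \cite{CM}; in \cite[Section 2]{CM} the denominator is a product over all the steps of a finite filtration. What allows us to do better is a localization principle which treats all closed admissible orbits at once, even when the space of orbits is not Hausdorff (Proposition \ref{loc}). Its proof adapts the arguments of \cite[\S6]{BZ}. The idea of playing a pole of maximal order against an operator that kills the boundary is Hong's.

In Section \ref{sec:main} we define the depth, state the main theorem and compare it with that of \cite{Ho}. Section \ref{sec:proof} contains the proof, together with a necessary and sufficient condition for extendability (Proposition \ref{exact}). Section \ref{sec:ex} contains the counterexample and the examples which prove sharpness.

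\section{Main theorem}\label{sec:main}

Let $\F$ be a non-archimedean local field, with ring of integers $\R$, uniformizer $\pi$, valuation $\val$ and absolute value $\abs{x}=q^{-\val x}$, where $q$ is the order of the residue field. The Haar measures $dx$ and $d^\times x$ give volume $1$ to $\R$ and $\R^\times$ respectively.

Let $\sfG$ be a linear algebraic group over $\F$ acting on an algebraic variety $\sfX$ over $\F$. Let $f$ be a regular function on $\sfX$ such that $f(gx)=\nu(g)f(x)$ for an algebraic character $\nu$ of $\sfG$ over $\F$. We put $G=\sfG(\F)$, and we let $X$ be $\sfX(\F)$ or, more generally, any $G$-stable open subset of it. Write
\[
V=\{x\in X\mid f(x)=0\},\qquad U=X\setminus V,\qquad v(g)=\val\nu(g).
\]
We fix a character $\chi$ of $G$, and ``admissible'' means $\chi$-admissible. By \cite[Theorem 6.15]{BZ}, the action is \emph{constructible}: its graph $\{(x,gx)\}$ is a finite union of locally closed subsets of $X\times X$. In particular each orbit $O$ is locally closed, so that $\partial O=\overline O\setminus O$ is closed.

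The sets $U_n=\{x\in X\mid \val f(x)=n\}$ are open and closed in $X$, and a compact set misses $U_n$ for all $n\ll0$. Hence the following definition needs no convergence.

\begin{definition}
For $\mu\in D(U)^\chi$ and $\phi\in\CS(X)$, put
\[
Z_{f,\mu}(\phi)=\sum_{n\in\Z}\mu(\one_{U_n}\phi)\,T^n\ \in\ \C((T)).
\]
If all these series are rational functions, the \textbf{order of the pole} of $Z_{f,\mu}$ is the supremum over $\phi$ of the order of the pole of $Z_{f,\mu}(\phi)$ at $T=1$. It is $0$ if there is no pole.
\end{definition}

When $\mu$ is a measure whose zeta integral converges for $\Re s\gg0$, this series is that integral with $T=q^{-s}$, and we are measuring the pole at $s=0$.

\begin{definition}
Put $V^{(0)}=V$, and let $V^{(j+1)}$ be the closure of the union of the sets $\partial O$, where $O$ runs over the admissible orbits in $V^{(j)}$. The \textbf{depth} of $V$ is the least $d\ge 0$ such that $V^{(d)}$ contains no admissible orbit. It is $\infty$ if there is no such $d$.
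\end{definition}

The $V^{(j)}$ form a decreasing sequence of closed $G$-stable sets.

\begin{theorem}\label{main}
Assume the following condition.
\begin{itemize}
\item[(H)] For every $x\in V$ whose orbit is admissible, the character $\abs\nu$ is non-trivial on the stabilizer $G_x$.
\end{itemize}
Let $d$ be the depth of $V$, and let $\mu$ be any $\chi$-invariant distribution on $U$.
\begin{enumerate}
\item For every $\phi\in\CS(X)$, the series $Z_{f,\mu}(\phi)$ is a rational function of $T$.
\item The order $k$ of the pole of $Z_{f,\mu}$ satisfies $k\le d$.
\item If $k=0$, then $\mu$ is extendable. If $1\le k=d<\infty$, then $\mu$ is not extendable.
\end{enumerate}
\end{theorem}

To study the point $s=s_0$, one applies the theorem to $\abs f^{s_0}\mu$ and $\chi\abs\nu^{s_0}$.

We recall the hypotheses of the main theorem of \cite{Ho}. There $\F$ has characteristic zero, $\sfG$ is connected and $X=\sfX(\F)$. In addition to the analytic assumptions on $\mu$, one is given closed $G$-stable sets $\emptyset=V_{-1}\subset V_0\subset\dots\subset V_r=V$ such that, for each $i$:
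\begin{itemize}
\item[(F1)] the admissible orbits of $V_i\setminus V_{i-1}$ lie in a locally closed $G$-stable set $Y_i\subset V_i\setminus V_{i-1}$, which has a continuous $G$-invariant map to an $\ell$-space whose fibers are finite unions of closed orbits;
\item[(F2)] $\nu\notin\Psi_i\otimes\Q$, where $\Psi_i$ is generated by the algebraic characters that are trivial on the algebraic stabilizer of a point of some admissible orbit in $V_i\setminus V_{i-1}$.
\end{itemize}
The number $\ell_\chi$ counts the layers $V_i\setminus V_{i-1}$ containing an admissible orbit.

\begin{proposition}\label{depth}
The depth $d$ of $V$ has the following properties.
\begin{enumerate}
\item If $V$ contains finitely many admissible orbits, then $d$ is the largest $n$ for which there are admissible orbits $O_1,\dots,O_n$ in $V$ with $O_{i+1}\subset\partial O_i$.
\item If $\F$ has characteristic zero, then $d$ is at most the number of different dimensions of admissible orbits in $V$. In particular it is finite.
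\item In the setting of \cite{Ho}, conditions \textup{(F1)} and \textup{(F2)} imply that \textup{(H)} holds and that $d\le\ell_\chi$.
\end{enumerate}
\end{proposition}

By part (3), Theorem \ref{main} contains the main theorem of \cite{Ho}, since $k=\ell_\chi$ forces $k=d$. The inequality $d\le\ell_\chi$ is strict already in very simple cases.

\begin{example}
Let $G=(\F^\times)^n$ act on $\F^n$ coordinatewise, with $f=y_1\cdots y_n$, $\chi=1$ and $\mu=d^\times y_1\cdots d^\times y_n$. All orbits are admissible, (H) holds, and $k=d=n$. On the other hand, (F2) forces the $n$ orbits of codimension one to lie in different layers. By (F1), two admissible orbits in one layer have no closure relation, so at least $n-1$ further layers lie below the lowest of these. Thus $\ell_\chi\geq 2n-1$ for every permitted filtration.
\end{example}

Unextendability can be detected locally. The \emph{polar locus} of $Z_{f,\mu}$ is the set of points $x$ such that every neighborhood of $x$ supports some $\phi$ for which $Z_{f,\mu}(\phi)$ has a pole at $T=1$.

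\begin{corollary}\label{local}
Assume \textup{(H)}. Then $\mu$ is not extendable in each of the following cases.
\begin{enumerate}
\item For some $G$-stable open set $\Omega\subset X$, the order of the pole of $Z_{f,\mu}$ on $\CS(\Omega)$ is finite, positive, and equal to the depth of $V\cap\Omega$.
\item The polar locus is not contained in $V^{(1)}$.
\item The field $\F$ has characteristic zero, and the Zariski closure of the polar locus contains an irreducible component of the subvariety $\sfZ$ defined by $f=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Theorem \ref{main} to $\Omega$. For (2), take $\Omega=X\setminus V^{(1)}$. Then $V\cap\Omega$ has depth at most $1$ and there is a pole on $\CS(\Omega)$, so $k=d=1$ on $\Omega$.

For (3), consider the geometric points of $\sfZ$ which lie on only one geometric irreducible component, and whose orbit has the largest dimension occurring on that component. They form a dense open subset $\sfZ^\circ$, which meets the polar locus. Let $O$ be an orbit in $V$. Any $x\in\partial O$ lies in the closure of an orbit of the identity component $\sfG^\circ$ whose dimension exceeds $\dim\sfG x$ (see Section \ref{sec:depth}). That closure is irreducible, so $x\notin\sfZ^\circ$. Hence $V^{(1)}$ misses $\sfZ^\circ$, and (2) applies.
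\end{proof}

The next theorem shows that Theorem \ref{main} cannot be improved in terms of $k$ and $d$.

\begin{theorem}\label{sharp}
Over every $\F$ there are examples of the following kinds, all satisfying \textup{(H)}. In each of them a connected group acts linearly on a vector space $X$, and $\mu$ has a locally constant density on $U$.
\begin{enumerate}
\item There are finitely many orbits, $U$ is a single orbit, $\mu$ is positive and $Z_{f,\mu}$ has a pole, but $\mu$ is extendable.
\item Given $1\le k\le d$, the depth is $d$, the pole has order $k$, and $\mu$ is not extendable.
\item Given $0\le k<d$, the depth is $d$, the pole has order $k$, and $\mu$ is extendable.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition (H) cannot be dropped. Let $G$ be trivial, $X=\F$ and $f=x$, so that $d=1$. For $\mu=a(\val x)\,d^\times x$, the series $Z_{f,\mu}(\one_\R)=\sum_{n\geq0}a(n)T^n$ is arbitrary, while every $\mu$ is extendable.
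\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Coinvariants on homogeneous spaces}

Put $t=T-1$ and $L=\C(T)$, and let $A\subset L$ be the ring of rational functions regular at $T=1$. It is a discrete valuation ring with uniformizer $t$. We regard $L$ as a subfield of $\C((T))$.

Let $B$ be $A$ or $L$, and let $Y\subset X$ be locally closed and $G$-stable. We identify $B\otimes_\C\CS(Y)$ with the module of locally constant, compactly supported functions $Y\to B$, and put
\[
N_B(Y)=\bigl(B\otimes_\C\CS(Y)\bigr)\big/\operatorname{span}_B\{g\phi-\chi(g)T^{v(g)}\phi\mid g\in G,\ \phi\in\CS(Y)\}.
\]
We write $N(Y)$ for $N_A(Y)$, and $[\phi]$ for the class of $\phi$. Then $N_L(Y)=L\otimes_AN(Y)$, and
\begin{equation}\label{dual}
D(Y)^\chi=\bigl(N(Y)/tN(Y)\bigr)^*.
\end{equation}
If $C\subset Y$ is closed and $G$-stable, the sequence $0\to\CS(Y\setminus C)\to\CS(Y)\to\CS(C)\to0$ is exact \cite[\S1]{BZ}. Taking coinvariants is right exact, so we get an exact sequence
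\begin{equation}\label{seq}
N_B(Y\setminus C)\longrightarrow N_B(Y)\longrightarrow N_B(C)\longrightarrow0 .
\end{equation}
The second map is written $m\mapsto m|_C$. Thus $m|_C=0$ if and only if $m$ is represented by a function vanishing on $C$.

\begin{lemma}\label{orbit}
Let $O=Gx$ be an orbit in $X$.
\begin{enumerate}
\item If $O$ is not admissible, then $N(O)=0$.
\item If $v$ is non-zero on $G_x$, then $tN(O)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $O$ is locally compact and $G$ is second countable, the orbit map $G\to O$ is open. For a compact open subgroup $K\subset\ker\chi$, put $e_K=[\one_{Kx}]$. Note that $v$ vanishes on $K$. If $K'$ is open and normal in $K$, then $Kx$ is a finite disjoint union of $K$-translates of $K'x$, so $e_K$ is a positive integer multiple of $e_{K'}$. Every open subgroup of $K$ contains an open normal subgroup of $K$. Passing through $K_1\cap K_2$, we see that any two classes $e_{K_1}$ and $e_{K_2}$ are positive rational multiples of each other.

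Each $\phi\in\CS(O)$ is invariant under some such $K$. It is therefore a linear combination of functions $\one_{Kgx}=g\one_{g^{-1}Kgx}$. Hence a single class $e=e_K$ generates $N(O)$. If $O$ is not admissible, then $N(O)=tN(O)$ by \eqref{dual}, and Nakayama's lemma gives (1).

For $h\in G_x$ we have $h\one_{Kx}=\one_{hKh^{-1}x}$. Therefore $(\chi(h)T^{v(h)}-c)e=0$ for some rational number $c>0$. If $v(h)\ne0$, the factor in front of $e$ has at most a simple zero at $T=1$. It then divides $t$ in $A$, which proves (2).
\end{proof}

\subsection{A localization principle for closed orbits}

We begin with two facts that are essentially in \cite[\S6]{BZ}. We prove them in the form we need. Throughout, $Y$ is a locally closed $G$-stable subset of $X$.

\begin{lemma}\label{generic}
If $Y\neq\emptyset$, then $Y$ has a non-empty open $G$-stable subset $W$ such that $W/G$ is Hausdorff.
\end{lemma}

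\begin{proof}
The graph $\Gamma\subset Y\times Y$ of the action is a finite union of locally closed sets $\Gamma_i$. Some $\overline{\Gamma_i}$ has non-empty interior in $\overline\Gamma$, and $\Gamma_i$ is open and dense in $\overline{\Gamma_i}$. So the interior of $\Gamma$ in $\overline\Gamma$ is non-empty. This interior is stable under $G\times G$, and hence contains a point $(y,y)$. Choose an open neighborhood $W_0$ of $y$ with $\overline\Gamma\cap(W_0\times W_0)\subset\Gamma$, and put $W=GW_0$. Then $\Gamma\cap(W\times W)$ is closed in $W\times W$. As the map $W\to W/G$ is open, $W/G$ is Hausdorff.
\end{proof}

\begin{lemma}\label{hausdorff}
Suppose that $Y/G$ is Hausdorff. If $m\in N_B(Y)$ restricts to zero on every orbit, then $m=0$.
\end{lemma}

\begin{proof}
The projection $p\colon Y\to Y/G$ is open, so $Y/G$ has a base of compact open sets, and these are closed. Write $m=[\Phi]$. For an orbit $O$, choose a representative $\Phi_O$ of $m$ which vanishes on $O$. The compact set $p(\operatorname{supp}\Phi_O)$ misses some open neighborhood $D_O$ of the point $p(O)$. Multiplication by a locally constant $G$-invariant function preserves the relations defining $N_B(Y)$. Hence, for every compact open $D\subset D_O$,
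\[
[\one_{p^{-1}(D)}\Phi]=[\one_{p^{-1}(D)}\Phi_O]=0 .
\]
The compact open set $p(\operatorname{supp}\Phi)$ is a finite disjoint union of such sets $D$, for various $O$. Summing over them gives $m=0$.
\end{proof}

In the next statement there is no assumption on the space of orbits.

\begin{proposition}\label{loc}
Suppose that $N_B(O)=0$ for every orbit $O\subset Y$ which is not closed in $Y$. If $m\in N_B(Y)$ restricts to zero on every closed orbit of $Y$, then $m=0$.
\end{proposition}

\begin{proof}
Assume that $m\neq0$, and consider the closed $G$-stable sets $C\subset Y$ with $m|_C\ne0$. This family contains the intersection of any chain $(C_\alpha)$ of its members. Indeed, otherwise $m$ has a representative whose support misses $\bigcap C_\alpha$. By compactness the support then misses some $C_\alpha$, which is absurd. By Zorn's lemma the family has a minimal member $C$.

Choose $W\subset C$ as in Lemma \ref{generic}. By minimality $m|_{C\setminus W}=0$, so by \eqref{seq} the class $m|_C$ is the image of some $m'\in N_B(W)$. Let $O$ be an orbit in $W$. If $O$ is closed in $Y$, then $m'|_O=m|_O=0$. If it is not, then $m'|_O=0$ because $N_B(O)=0$. Lemma \ref{hausdorff} gives $m'=0$. Thus $m|_C=0$, a contradiction.
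\end{proof}

\begin{proposition}\label{torsion}
Assume \textup{(H)}. Then $N(V)$ is a torsion $A$-module. If the depth $d$ of $V$ is finite, then $t^dN(V)=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{orbit} and (H), we have $tN(O)=0$, and so $N_L(O)=0$, for every orbit $O\subset V$. Proposition \ref{loc} with $B=L$ gives $N_L(V)=0$, which is the first assertion.

Let $Y=V^{(j)}\setminus V^{(j+1)}$. The boundary of an admissible orbit of $Y$ lies in $V^{(j+1)}$, so such an orbit is closed in $Y$. All other orbits have $N(O)=0$. We may therefore apply Proposition \ref{loc}, with $B=A$, to $tm$ for any $m\in N(Y)$. It shows that $tN(Y)=0$. In the same way $N(V^{(d)})=0$. The exact sequences
\[
N(V^{(j)}\setminus V^{(j+1)})\longrightarrow N(V^{(j)})\longrightarrow N(V^{(j+1)})\longrightarrow 0
\]
now give $t^{d-j}N(V^{(j)})=0$ by descending induction on $j$.
\end{proof}

\subsection{Bounds for the depth}\label{sec:depth}

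\begin{proof}[Proof of Proposition \ref{depth}]
(1) The union which defines $V^{(j+1)}$ is finite, hence already closed. By induction, an admissible orbit lies in $V^{(j)}$ if and only if it is the last term of a chain $O_1,\dots,O_{j+1}$ as in the statement.

(2) In characteristic zero the orbit maps are smooth. So the $G$-orbits in $(\sfG x)(\F)$ are open in it, and hence also closed in it. It follows that for $O=Gx$, the set $\partial O$ lies in the Zariski boundary of $\sfG x$, where all orbits have smaller dimension. Let $n_j$ be the largest dimension of an admissible orbit in $V^{(j)}$. The set of points whose orbit has dimension less than $n_j$ is closed, so it contains $V^{(j+1)}$. Thus $n_0>n_1>\cdots$, for as long as these numbers are defined.

(3) Let $x\in V$ have an admissible orbit. By (F2), no positive power of $\nu$ is trivial on the algebraic stabilizer $\sfG_x$. Hence $\nu$ is non-trivial on $\sfG_x^\circ$, and so on a maximal $\F$-torus of this group. Being defined over $\F$, it is trivial on the anisotropic part of the torus. There is therefore an $\F$-cocharacter $\lambda$ of $\sfG_x$ with $v(\lambda(\pi))\ne0$. This proves (H).

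Suppose that all admissible orbits of $V^{(j)}$ lie in $V_i$. Each of them lies in $V_{i-1}$ or in $Y_i$, and by (F1) the orbits of $Y_i$ are closed in $Y_i$. So $V^{(j+1)}$ is contained in the closed set $V_{i-1}\cup(\overline{Y_i}\setminus Y_i)$. By (F1) again, all admissible orbits of $V^{(j+1)}$ lie in $V_{i-1}$. If $V_i\setminus V_{i-1}$ has no admissible orbit, the same is already true of $V^{(j)}$. Descending from $i=r$, we find that $V^{(\ell_\chi)}$ has no admissible orbit.
\end{proof}

\subsection{Invariance of the zeta integral and an exact criterion}

Fix $\mu\in D(U)^\chi$. Since $gU_n=U_{n+v(g)}$, we have
\begin{equation}\label{inv}
Z_{f,\mu}(g\phi)=\chi(g)T^{v(g)}Z_{f,\mu}(\phi).
\end{equation}
Therefore $Z_{f,\mu}$ induces an $A$-linear map $Z\colon N(X)\to\C((T))$. Let $\iota\colon N(U)\to N(X)$ be the natural map. For $\phi\in\CS(U)$, the series $Z_{f,\mu}(\phi)$ is a Laurent polynomial whose value at $T=1$ is $\mu(\phi)$. Viewing $\mu$ as a linear form on $N(U)$ by \eqref{dual}, we obtain
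\begin{equation}\label{onU}
Z(\iota m')\in A\quad\text{and}\quad Z(\iota m')\big|_{T=1}=\mu(m')\qquad\text{for all } m'\in N(U).
\end{equation}

The following criterion does not require (H). It is a dual counterpart of the description of the obstruction as a residue cocycle, given by Carmeli and Hong in the appendix of \cite{Ho}.

\begin{proposition}\label{exact}
The distribution $\mu$ is extendable if and only if $Z(m)\in A$ for every $m\in N(X)$ such that $t\,m|_V=0$.
\end{proposition}

\begin{proof}
By \eqref{dual}, $\mu$ is extendable if and only if it vanishes on the kernel of the map $N(U)/tN(U)\to N(X)/tN(X)$. This means that $\mu(m')=0$ whenever $\iota m'=tm$ for some $m\in N(X)$. By \eqref{seq}, the elements $m$ occurring here are exactly those with $t\,m|_V=0$. For such a pair we have $tZ(m)=Z(\iota m')$. So by \eqref{onU}, $\mu(m')=0$ if and only if $Z(m)\in A$.
\end{proof}

\subsection{Final proof}\label{sec:final}

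We now prove Theorem \ref{main}. Let $\phi\in\CS(X)$. By Proposition \ref{torsion} there is an integer $n\ge 0$ with $t^n[\phi]|_V=0$, and we can take $n=d$ if $d$ is finite. By \eqref{seq}, $t^n[\phi]$ lies in the image of $\iota$. Then \eqref{onU} gives $t^nZ_{f,\mu}(\phi)\in A$. This proves (1) and (2).

If $k=0$, the distribution $\phi\mapsto Z_{f,\mu}(\phi)|_{T=1}$ is $\chi$-invariant by \eqref{inv}, and it extends $\mu$ by \eqref{onU}. If $1\le k=d<\infty$, choose $\phi$ such that $Z_{f,\mu}(\phi)$ has a pole of order $d$, and put $m=t^{d-1}[\phi]$. Then $t\,m|_V=0$, while $Z(m)$ has a simple pole. By Proposition \ref{exact}, $\mu$ is not extendable. \qed

\section{Examples}\label{sec:ex}

In this section we prove Theorem \ref{sharp}. Part (1) follows from Lemma \ref{finite} and Proposition \ref{counter}. Parts (2) and (3) are proved in Section \ref{sec:tori}.

\subsection{A pole which does not obstruct extension}

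Let $X$ be the space of pairs $(P,Q)$ of $2\times2$ matrices over $\F$. Write $P=(u,a)$ and $Q=(w,b)$ in columns, and let $[u,w]$ be the determinant of two columns. Let $B_2\subset\GL_2(\F)$ be the upper triangular subgroup. The group $G=\GL_2(\F)\times B_2\times B_2$ acts on $X$ by
\[
(g,h_1,h_2)\cdot(P,Q)=(gPh_1^{-1},\,gQh_2^{-1}).
\]
The functions $\det P$, $\det Q$ and $[u,w]$ are semi-invariant, with characters
\[
\nu_1=\frac{\det g}{\det h_1},\qquad \nu_2=\frac{\det g}{\det h_2},\qquad \nu_3=\frac{\det g}{(h_1)_{11}(h_2)_{11}} .
\]
We take
\[
f=\det P\cdot\det Q\cdot[u,w],\qquad \mu=\abs{[u,w]}^{-2}\,dP\,dQ .
\]
Thus $\nu=\nu_1\nu_2\nu_3$, and $\mu$ is a positive measure on $U$ which transforms by a character $\chi$ of $G$.

\begin{lemma}\label{finite}
There are finitely many orbits in $X$, the set $U$ is a single orbit, and $\abs\nu$ is non-trivial on the stabilizer of every point of $V$.
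\end{lemma}

\begin{proof}
Using $\GL_2(\F)$, we move the first non-zero column of $P$ and that of $Q$, when they exist, onto coordinate axes. Using $B_2\times B_2$, we then arrange that each column is zero or a standard basis vector, and that the non-zero columns of each matrix are distinct. So there are finitely many orbits.

If some column of this representative is zero, the diagonal element of $B_2\times B_2$ which rescales that column by $\pi$ fixes the point, and $\nu$ takes the value $\pi$ or $\pi^2$ on it. Otherwise $P$ and $Q$ are permutation matrices, and we may assume that $P=1$. The case $Q\ne1$ gives the only orbit in $U$. The point $(1,1)$ is fixed by $(\delta,\delta,\delta)$ with $\delta=\operatorname{diag}(1,\pi)$, and $\nu(\delta,\delta,\delta)=\pi$.
\end{proof}

\begin{proposition}\label{counter}
The zeta integral $Z_{f,\mu}$ has a pole at $s=0$, but $\mu$ is extendable.
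\end{proposition}

\begin{proof}
For $\Re s>0$ and $\Re\sigma>2$, consider the integral
\[
I(s,\sigma;\phi)=\int_X\phi(P,Q)\,\abs{\det P\det Q}^s\,\abs{[u,w]}^{\sigma-2}\,dP\,dQ .
\]
It transforms by the character $\chi\abs{\nu_1\nu_2}^s\abs{\nu_3}^\sigma$, and $I(s,s;\phi)=Z_{f,\mu}(\phi)$. We will see that at the origin it has a pole along the line $\sigma=s$, but none along the line $\sigma=0$.

\emph{Step 1: meromorphic continuation.} By linearity we may assume that $\phi(P,Q)=\phi_1(P)\phi_2(Q)$. For $u\neq0$ put
\[
\alpha_i(s,u)=\int_{\F^2}\phi_i(u,a)\,\abs{[u,a]}^s\,da ,
\]
which is holomorphic for $\Re s>-1$. Choose an open subgroup $K\subset\GL_2(\R)$ such that $\phi_1$ and $\phi_2$ are left $K$-invariant. Then $\alpha_i(s,\cdot)$ is $K$-invariant. Choose $n\geq 0$ such that, for all $a$, we have $\phi_i(u,a)=\phi_i(0,a)$ if $u\in\pi^n\R^2$, and $\phi_i(u,a)=0$ if $u\notin\pi^{-n}\R^2$. Then $\alpha_i(s,\pi u)=q^{-s}\alpha_i(s,u)$ for $u\in\pi^n\R^2$.

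Let $\Sigma=\R^2\setminus\pi\R^2$, and let $E$ be the finite-dimensional space of $K$-invariant functions on $\Sigma$. Decomposing $\F^2\setminus\{0\}$ into the sets $\pi^j\Sigma$, we get
\begin{equation}\label{polar}
I(s,\sigma;\phi)=J_\sigma\bigl(\beta_1(s,\sigma),\beta_2(s,\sigma)\bigr).
\end{equation}
Here $J_\sigma$ is the bilinear form on $E$ given by
\[
J_\sigma(\beta,\beta')=\int_{\Sigma\times\Sigma}\beta(u)\beta'(w)\,\abs{[u,w]}^{\sigma-2}\,du\,dw ,
\]
and $\beta_i(s,\sigma)\in E$ is the function
\begin{equation}\label{beta}
u\longmapsto\sum_{j\in\Z}q^{-j\sigma}\alpha_i(s,\pi^ju)
=\sum_{j=-n}^{n-1}q^{-j\sigma}\alpha_i(s,\pi^ju)+\frac{q^{-n\sigma}\alpha_i(s,\pi^nu)}{1-q^{-s-\sigma}} .
\end{equation}
The map $(u,w)\mapsto[u,w]$ is a submersion on the compact manifold $\Sigma\times\Sigma$. So $J_\sigma(\beta,\beta')=\int_\F\psi(x)\abs x^{\sigma-2}dx$ for some $\psi\in\CS(\F)$, and $(1-q^{1-\sigma})J_\sigma$ is entire in $\sigma$. Thus \eqref{polar} continues $I$ to the region $\Re s>-1$, holomorphically away from $q^{\sigma}=q$ and $q^{s+\sigma}=1$. The transformation law persists under continuation.

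For $w\in\Sigma$ we have $\int_{\R^2}\abs{[u,w]}^{\sigma-2}du=\int_\R\abs x^{\sigma-2}dx$. The integral over $\pi\R^2$ is $q^{-\sigma}$ times this number. Therefore
\begin{equation}\label{kill}
J_\sigma(1,\beta)=J_\sigma(\beta,1)=\gamma(\sigma)\int_\Sigma\beta,
\qquad\text{where}\quad
\gamma(\sigma)=\frac{(1-q^{-1})(1-q^{-\sigma})}{1-q^{1-\sigma}} .
\end{equation}
Up to a constant, $\gamma$ is the Gindikin--Karpelevich factor of rank one. It has a simple zero at $\sigma=0$.

\emph{Step 2: the line $\sigma=s$.} Let $\phi$ be the characteristic function of the pairs of integral matrices. Put $\zeta(s)=(1-q^{-1})/(1-q^{-1-s})$. Then $\beta_i(s,\sigma)$ is the constant function $\zeta(s)/(1-q^{-s-\sigma})$. By \eqref{polar} and \eqref{kill},
\[
Z_{f,\mu}(\phi)=\frac{(1-q^{-2})\,\zeta(s)^2\,\gamma(s)}{(1-q^{-2s})^2},
\]
which has a simple pole at $s=0$.

\emph{Step 3: the line $\sigma=0$.} Let $\phi_1,\phi_2$ be arbitrary again. The number $\alpha_i(0,\pi^nu)=\int\phi_i(0,a)\,da$ does not depend on $u\in\Sigma$. So \eqref{beta} gives
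\[
\beta_i(s,0)=\frac{c_i}{s}+\rho_i(s),
\]
where $c_i\in E$ is a constant function and $\rho_i$ is an $E$-valued function holomorphic at $s=0$. By \eqref{kill}, $J_0$ vanishes as soon as one of its arguments is constant. Hence $I(s,0;\phi)=J_0(\rho_1(s),\rho_2(s))$ is holomorphic at $s=0$.

We can now define $\tilde\mu(\phi)=\lim_{s\to0}I(s,0;\phi)$ for all $\phi\in\CS(X)$. By the transformation law, $\tilde\mu$ is $\chi$-invariant. For $\phi\in\CS(U)$ the integral defining $I$ converges for all $(s,\sigma)$ and is entire, so $\tilde\mu(\phi)=\mu(\phi)$.
\end{proof}

\subsection{Actions of tori}\label{sec:tori}

In this subsection $G=(\F^\times)^d$ and $\chi=1$. As $G$ is abelian, every orbit is admissible. For $y\in\F^d$ we write $p(y)=y_1\cdots y_d$ and $d^\times y=d^\times y_1\cdots d^\times y_d$.

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
Choose an integer $n\ge2$ invertible in $\F$, and a complex $n$-th root of unity $\varepsilon\neq1$. Let $G$ act on $X=\F^d$ by $(gy)_i=g_i^ny_i$, and take
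\[
f=p(y),\qquad \mu=\prod_{i>k}\varepsilon^{\val y_i}\,d^\times y .
\]
A point with $y_i=0$ is fixed by the $i$-th factor of $G$, so (H) holds. There are finitely many orbits. The number of vanishing coordinates increases strictly along a chain, and it can increase by one at each step. So the depth is $d$, by Proposition \ref{depth}(1).

On product functions, $Z_{f,\mu}$ is a product of $d$ Tate integrals. The first $k$ have at most a simple pole at $T=1$, and the others have none. Since
\[
Z_{f,\mu}(\one_{\R^d})=(1-T)^{-k}(1-\varepsilon T)^{k-d},
\]
the order of the pole is $k$. On the open set $\Omega=\{y_2\cdots y_d\ne0\}$ the depth is $1$, and the characteristic function of $\R\times(\R^\times)^{d-1}$ gives a simple pole. By Corollary \ref{local}(1), $\mu$ is not extendable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(3)]
Let $G$ act on $X=\F\times\F^d$ by $g(x,y)=(p(g)x,g_1y_1,\dots,g_dy_d)$, and take
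\[
f=x^2-\pi\,p(y)^2,\qquad \nu(g)=p(g)^2 .
\]
We have $\val f=\min(2\val x,\,2\val p(y)+1)$, so $V=\{x=0,\ p(y)=0\}$. As before, (H) holds and the depth is $d$.

For $j\ge0$, let $\mu_j$ be the restriction of $d^\times x\,d^\times y$ to the set where $\val x=\val p(y)-j<\infty$. This set is $G$-stable, it is open and closed in $U$, and on it $\val f=2\val p(y)-2j$. Put
\[
c(T)=(1-T^{-2})^{d-k}=\sum_jc_jT^{-2j},\qquad \mu=\sum_jc_j\mu_j .
\]
We compare $Z_{f,\mu}$ with the Tate integral on the hyperplane $x=0$,
\[
W(\phi)=\int_{(\F^\times)^d}\phi(0,y)\,T^{2\val p(y)}\,d^\times y .
\]
It satisfies \eqref{inv}, its pole at $T=1$ has order at most $d$, and $W(\one_{\R^{d+1}})=(1-T^2)^{-d}$. The difference $H(\phi)=Z_{f,\mu}(\phi)-c(T)W(\phi)$ equals
\[
\sum_jc_jT^{-2j}\int_{(\F^\times)^d}T^{2\val p(y)}\int_{\val x=\val p(y)-j}\bigl(\phi(x,y)-\phi(0,y)\bigr)\,d^\times x\,d^\times y .
\]
The inner integral vanishes when $\val p(y)$ is large, and also when $y$ is outside a compact subset of $\F^d$. It is therefore compactly supported in $(\F^\times)^d$, and $H(\phi)$ is a Laurent polynomial. Since $c$ has a zero of order $d-k$ at $T=1$, the pole of $Z_{f,\mu}$ has order exactly $k$.

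The distribution $\tilde\mu(\phi)=H(\phi)|_{T=1}$ is $G$-invariant. If $\phi\in\CS(U)$, then $\phi(0,\cdot)$ is compactly supported in $(\F^\times)^d$, so $W(\phi)$ is a Laurent polynomial. As $c(1)=0$, we get $\tilde\mu(\phi)=\mu(\phi)$. Hence $\mu$ is extendable.
\end{proof}

\subsection{The best bound for a given zero locus}

Let $X=\sfX(\F)$, assume (H), and suppose that $d$ is finite. Let $e\le d$ be the least integer $e\geq0$ with $t^eN(V)=0$. The argument of Section \ref{sec:final} proves Theorem \ref{main} with $e$ in place of $d$. The bound $e$ is optimal for each individual $V$.

\begin{proposition}
Let $G$ act on $X'=V\times\F$ by $g(x,z)=(gx,\nu(g)z)$, and put $f'=z$, so that the zero set of $f'$ is again $V$. There is a $\chi$-invariant distribution $\mu'$ on $V\times\F^\times$ such that the order of the pole of $Z_{f',\mu'}$ is $e$.
\end{proposition}

\begin{proof}
We may assume that $e\geq1$. Let $\tau$ be the operator of multiplication by $T$ on $N(V)$. Choose $\psi_0\in\CS(V)$ and a $\C$-linear form $\lambda$ on $N(V)$ with $\lambda((\tau-1)^{e-1}[\psi_0])\ne0$. Put
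\[
\mu'(\psi\otimes\theta)=\int_{\F^\times}\theta(z)\,\lambda\bigl(\tau^{-\val z}[\psi]\bigr)\,d^\times z,
\qquad\psi\in\CS(V),\ \theta\in\CS(\F^\times).
\]
This is $\chi$-invariant because $[g\psi]=\chi(g)\tau^{v(g)}[\psi]$. We have
\[
Z_{f',\mu'}(\psi_0\otimes\one_\R)=\sum_{n\geq0}\lambda(\tau^{-n}[\psi_0])\,T^n .
\]
The coefficient of $T^n$ is a polynomial in $n$ of degree exactly $e-1$, so this series has a pole of order $e$ at $T=1$.
\end{proof}

\begin{remark}
When $V$ contains infinitely many admissible orbits, the definition of the depth involves limits of boundaries of orbits as well as the boundaries themselves. We do not know whether, in that case, $e$ is always bounded by the length of the longest chain of admissible orbits.
\end{remark}

\end{document}
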